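\documentclass[11pt]{amsart}
\usepackage{mathtools, amssymb, amsfonts, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\cc{\mathbb C}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\al{\alpha}
\def\la{\lambda}
\def\t{\mathbf t}
\def\Mon{\mathcal M}
\def\Hvy{\mathcal H}

\title{Lower bounds for simplicial generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove superpolynomial lower bounds for \emph{simplicial} generating functions, the kind produced by Barvinok's algorithm. The bounds need no complexity assumptions and allow arbitrary coefficients. In particular, the conjecture of Nguyen and Pak on the generating function of the squares holds in index one. The main tool is a local-global principle for signed sums of arithmetic progressions.
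\end{abstract}

\maketitle

\section{Introduction}

Short generating functions were introduced by Barvinok~\cite{Bar} to count integer points in polytopes of fixed dimension. Barvinok and Woods~\cite{BW} extended them to projections of such points, and so to sets defined by existential short Presburger formulas. Many sets are now known to have short generating functions. Much less is known about which sets do not. We refer to~\cite{NP2} for the background.

\subsection{Definitions of short and simplicial generating functions}
Let $S\subset\zz^n$ be finite. A \emph{generating function} (GF) for $S$ with $M$ terms is an identity of rational functions
\begin{equation}\label{eq:GF}
\sum_{x\in S}\t^x \;=\; \sum_{i=1}^M \frac{c_i\,\t^{a_i}}{(1-\t^{b_{i1}})\cdots(1-\t^{b_{ik_i}})}\,,
\end{equation}
where $a_i\in\zz^n$ and $b_{ij}\in\zz^n\setminus\{0\}$. Its \emph{index} is $\max_i k_i$. When $c_i\in\mathbb Q$, its \emph{length} is the total bit length of the data, and a family of GFs of bounded index is \emph{short} if the length is polynomial.

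We call~\eqref{eq:GF} \emph{simplicial} if, for every $i$, the vectors $b_{i1},\dots,b_{ik_i}$ are linearly independent. Barvinok's algorithm returns GFs of this form. For $n=1$, simplicial means index at most one. Denote by $\sigma(S)$ the least number of terms in a simplicial GF for $S$. Here we allow any $c_i\in\cc$ and exponents of any size, so $\sigma(S)$ is also a lower bound on the length.

\subsection{Presburger formulas and bounds on generating functions}
In their study of VC-dimension, Nguyen and Pak~\cite[\S3.2]{NP1} used short GFs as a test of how simple a Presburger set is. They contrasted projections of polyhedra, which pass the test, with unions of arithmetic progressions, which fail it under a complexity assumption. In~\cite{NP2} they studied the limits of short GFs systematically. They conjectured that the squares up to $N$ have no GF of fixed index and length polynomial in $\log N$, proved this assuming $\#\mathsf P\not\subseteq\mathsf{FP}/\mathrm{poly}$, and also considered the primes.

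We know of no published unconditional proof in any index. The obstacle is cancellation: the $c_i$ may be exponentially larger than the function they represent (see~\S\ref{rem:index}). In index one, this leads to a question on \emph{signed sums} of residue classes. If such a sum vanishes on a long interval, must it vanish elsewhere?

The classical answers require very long intervals. Crittenden and Vanden Eynden~\cite{CV} showed that $M$ classes covering $2^M$ consecutive integers cover~$\zz$. Sun~\cite{Sun} proved a local-global theorem for signed sums, with a length that depends on the moduli. For the sets above, neither result gives a superpolynomial bound.

\subsection{Main results}
Throughout, $c>0$ is an absolute constant and $N,d$ are sufficiently large. Our main result settles the conjecture in index one.

\begin{thm}\label{th:squares}
Let $S$ be the set of squares in $[0,N]$, or the set of primes in $[0,N]$. Then
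$$\sigma(S)\;\ge\;\exp\big(c\,(\log N)^{1/6}\big).$$
\end{thm}

This falls short of the full conjecture, which we do not prove in any index above one. The method does apply to simplicial GFs in several variables.

\begin{thm}\label{th:parabola}
For $S=\{(y,y^2): y=0,\dots,N\}\subset\zz^2$, we have $\sigma(S)\ge\exp\big(c\,(\log N)^{1/6}\big)$.
\end{thm}

The next result concerns the two kinds of sets that appear in~\cite{NP1}. Recall the set whose translates give the VC-dimension lower bound there:
$$
T_d=\bigsqcup_{i=1}^d\,(i+dJ_i),\qquad J_i=\{x+2^iy \,:\, 0\le x<2^{i-1},\ 0\le y<2^{d-i}\}.
$$

\begin{thm}\label{th:sep}
\textup{(a)} There is a union $S\subseteq[0,N]$ of $O(\log^2N)$ finite arithmetic progressions with $\sigma(S)\ge\exp\big((\log N)^{1/7}\big)$.

\textup{(b)} The set $T_d$ has a GF of index two with $4d$ terms, but $\sigma(T_d)\ge\exp(c\,d^{1/6})$.
\end{thm}

So short simplicial GFs are unconditionally not closed under polynomially many unions, and index two is superpolynomially stronger than index one.

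All three theorems follow from one principle. A function $F:\zz^n\to\cc$ is a \emph{signed sum of $M$ cosets} if it is a linear combination of indicator functions of at most $M$ cosets of subgroups of~$\zz^n$.

\begin{thm}\label{th:LG}
Let $F$ be a signed sum of $M$ cosets in $\zz^n$, and let $G\ge1$. Let $X$ be a finite nonempty set on which $F$ is nowhere zero. Suppose that
\begin{equation}\label{eq:spread}
|X\cap A|\;\le\;\frac{|X|}{9M^4}\qquad\text{for every coset $A$ of finite index at least $G$.}
\end{equation}
Then there is $x_0\in X$ such that, for every $h\in\zz^n$, the function $u\mapsto F(x_0+uh)$ does not vanish on any $W$ consecutive integers. Here
$$W=\big\lceil\exp\big(C\log^6(2GM)\big)\big\rceil,$$
and $C$ depends only on $n$.
\end{thm}

\begin{cor}\label{cor:density}
Let $0<\delta<1$. If a signed sum of $M$ residue classes vanishes on at least $\exp\big(C\log^6(2M/\delta)\big)$ consecutive integers, then its support has density at most~$\delta$. Here $C$ is an absolute constant.
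\end{cor}

Note that the length depends on neither the moduli nor the coefficients.

The proof uses Bazzi's theorem~\cite{Baz}, which compares unions of subcubes under uniform and $k$-wise independent distributions. That theorem handles unions of residue classes directly. Our task is to handle cancellation. For this we expand $F$ in monomials around a well-chosen point, and isolate one monomial that dominates. Expansions in this basis are standard for sparse polynomials on the Boolean cube, see e.g.~\cite{KLMY}.

\bigskip

\section{Proofs}

We first prove Theorem~\ref{th:LG}, by reducing it to a statement about $\zz$. The lower bounds are then deduced one at a time.

\subsection*{Proof of Theorem~\ref{th:LG}}
Put $Q=8M^3$ and $B=GQ^n$. Call a coset $a_i+\Lambda_i$ of $F$ \emph{narrow} if its index is at most $B$, and \emph{wide} otherwise.

For each wide coset choose a subgroup $\Lambda_i'\supseteq\Lambda_i$ whose index $e_i>B$ is either prime or at most $B^2$. This is possible for the following reasons. An integer above $B$ has a prime factor above $B$ or a divisor in $(B,B^2]$. A finite abelian group has a quotient of every order dividing its own. If $\zz^n/\Lambda_i$ is infinite, it has a quotient of every prime order.

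For $1\le j<Q$, the set $\{x: j(x-a_i)\in\Lambda'_i\}$ is a coset of index at least $e_i/j^n\ge G$. There are fewer than $MQ=8M^4$ such sets, so by~\eqref{eq:spread} they do not cover $X$. Pick $x_0\in X$ outside all of them. Then $x_0-a_i$ has order at least $Q$ in $\zz^n/\Lambda'_i$, for every wide coset. In particular, $x_0$ lies in no wide coset.

Now fix $h$ and restrict to the line $x_0+uh$. A narrow coset gives the empty set or a class of modulus at most $B$. The coset $a_i+\Lambda'_i$ gives the empty set or a class $a+d\zz$, where $d$ is the order of $h$ modulo $\Lambda'_i$. Thus $d$ divides $e_i$. Since $x_0-a_i\equiv-ah \pmod{\Lambda_i'}$, the order of $x_0-a_i$ equals $d/\gcd(a,d)$, and so this number is at least $Q$. The result now follows from Lemma~\ref{lem:main} below, with $F_0$ the sum of the narrow terms.\hfill$\square$

\begin{lem}\label{lem:main}
Let $B\ge8M^3$ and $F=F_0+F_1:\zz\to\cc$. Suppose that\textup{:}
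\begin{enumerate}
\item $F_0$ is a signed sum of $M$ classes of moduli at most $B$, and $F_0(0)\ne0$\textup{;}
\item $F_1$ is supported on at most $M$ classes $a_i+d_i\zz$, where each $d_i$ is prime or at most $B^2$, and $d_i/\gcd(a_i,d_i)\ge8M^3$.
\end{enumerate}
Then $F$ does not vanish on any interval $I$ with $|I|\ge\exp(C\log^6B)$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Put
$$
w=\log_2B,\qquad R=MB,\qquad A=BR\,(2R)^w,\qquad \eps=\frac1{16RA},\qquad B'=\frac M\eps\,.
$$
Then $B'\ge B^2$, and both $1/\eps$ and $B'$ are $\exp O(\log^2B)$. Call a class in (2) \emph{negligible} if $d_i>B'$, and \emph{relevant} otherwise. Since $|I|\ge B'$, the negligible classes cover at most a fraction $M/B'+M/|I|\le2\eps$ of $I$.

\smallskip\noindent\emph{Step 1: Digits.}
Let $D$ be the least common multiple of the moduli in (1) and the relevant $d_i$. Fix a unit $\la$ modulo $D$, to be chosen shortly. For each prime power $p^e$ exactly dividing $D$, write $\la x \bmod p^e$ in base $p$. This identifies $\zz/D\zz$ with a product space
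$$\Omega=\prod_v\,\{0,\dots,p_v-1\}.$$
Here $v=(p,j)$ ranges over the digit positions, and $p_v=p$. The point $0$ has all digits zero. Let $\mu$ be the uniform measure on $\Omega$, and $\mu_I$ the image of the uniform measure on $I$.

A \emph{subcube} is obtained by fixing some digits. A class of modulus $b\mid D$ is a subcube that fixes at most $\log_2b$ digits. A \emph{monomial} is a subcube in which all fixed digits are nonzero; $\Omega$ itself is a monomial. The \emph{core} of a subcube is the larger monomial obtained by freeing the digits that were fixed to zero.

Choose $\la$ uniformly at random, and consider a relevant class $a_i+d_i\zz$. Let $p^e$ exactly divide $d_i$, and suppose that $a_i$ has $p$-adic valuation $j<e$. Digit $(p,j)$ of this class is nonzero, and contributes a factor $1/p$ to the measure of the core. Digits $(p,j+1),\dots,(p,e-1)$ are uniform and independent. Each contributes an expected factor
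$$\frac1p+\Big(1-\frac1p\Big)\frac1p\;=\;\frac{2p-1}{p^2}\;\le\; p^{-1/3}.$$
Different primes are independent. So the expected measure of the core is at most $\big(d_i/\gcd(a_i,d_i)\big)^{-1/3}\le1/(2M)$. We fix $\la$ so that the union $Z$ of the cores of the relevant classes has $\mu(Z)\le1/2$.

\smallskip\noindent\emph{Step 2: A dominant monomial.}
Substitute $\one[x_v=0]=1-\sum_{\al\ne0}\one[x_v=\al]$ into each class of $F_0$. A class of modulus $b$ becomes a combination of at most $b$ monomials. After collecting terms, we get
$$F_0=\sum_{m\in\Mon}\gamma_m\one_m,\qquad \gamma_m\ne0,\qquad|\Mon|\le R.$$
Each $m\in\Mon$ fixes a set $U(m)$ of at most $w$ digits. The only monomial containing $0$ is $\Omega$, so $\Omega\in\Mon$ by (1).

Order $\Mon$ linearly by increasing \emph{weight} $|\gamma_m|\,(2R)^{|U(m)|}$, breaking ties arbitrarily. Every point of $\Omega$ lies in some member of $\Mon$, and so in a last one. By the pigeonhole principle there is $m\in\Mon$ with
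\begin{equation}\label{eq:pigeon}
\mu\big\{x\notin Z \,:\, \text{$m$ is the last member of $\Mon$ containing $x$}\big\}\;\ge\;\frac1{2R}\,.
\end{equation}
Dividing $F$ by $\gamma_m$, we may assume $\gamma_m=1$. Let $\Hvy$ consist of the cores of the relevant classes and the members of $\Mon$ after $m$. Put
$$F_*=\sum_{m'\le m}\gamma_{m'}\one_{m'}.$$
Comparing weights, we have for all $m'\le m$:
\begin{equation}\label{eq:weights}
|\gamma_{m'}|\le(2R)^w,\qquad\text{and}\qquad|\gamma_{m'}|\le\frac1{2R}\quad\text{if}\quad U(m')\supsetneq U(m).
\end{equation}

\smallskip\noindent\emph{Step 3: A test function.}
Let $U=U(m)$. Write $x=(y,z)$, where $y$ lists the digits in $U$ and $z$ the others. Say $m=\{y=\al\}$, and put
$$E=\{z \,:\, (\al,z)\text{ lies in no member of }\Hvy\}.$$
The set in~\eqref{eq:pigeon} is exactly $\{\al\}\times E$. For $V\subseteq U$, let $\al_V$ agree with $\al$ on $V$ and be zero on $U\setminus V$. Define
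$$\varphi(y,z)\;=\;\one_E(z)\sum_{V\subseteq U}(-1)^{|U\setminus V|}\,\one[y=\al_V].$$
Clearly $|\varphi|\le1$. A monomial that contains $(\al_V,z)$ also contains $(\al,z)$. Therefore
\begin{equation}\label{eq:avoid}
\varphi(x)\ne0\quad\Longrightarrow\quad x\text{ lies in no member of }\Hvy.
\end{equation}

For a monomial $m'$, the sum $\sum_V(-1)^{|U\setminus V|}\one_{m'}(\al_V,z)$ equals $\one_{m'}(\al,z)$ if $U(m')\supseteq U$, and is zero otherwise. By~\eqref{eq:weights}, for every $z$ we get
$$\Big|\sum_{V\subseteq U}(-1)^{|U\setminus V|}F_*(\al_V,z)\;-\;1\Big|\;\le\;\frac12\,.$$
All the sets $\{\al_V\}\times E$ have the same measure. So~\eqref{eq:pigeon} gives
\begin{equation}\label{eq:global}
\operatorname{Re}\int\varphi F_*\,d\mu\;\ge\;\frac1{4R}\,.
\end{equation}

\smallskip\noindent\emph{Step 4: Passing to the interval.}
The product $\varphi F_*$ is a linear combination of the indicator functions of the sets
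$$\{y=\al_V\}\cap m'\cap\{z\in E\},\qquad V\subseteq U,\quad m'\le m.$$
By~\eqref{eq:weights}, the absolute values of the coefficients sum to at most $2^wR(2R)^w=A$. Each nonempty set of this form equals $(K\cup Y)\setminus Y$, where $K$ is a subcube and $Y=\{z\notin E\}$ is a union of at most $R+M$ subcubes. Each of these subcubes fixes at most $2w$ digits. By Lemma~\ref{lem:fool} below, the two measures $\mu$ and $\mu_I$ of such a set differ by at most $\eps$. Thus~\eqref{eq:global} gives
\begin{equation}\label{eq:local}
\operatorname{Re}\int\varphi F_*\,d\mu_I\;\ge\;\frac1{4R}-A\eps\;=\;\frac3{16R}\,.
\end{equation}

Suppose that $F$ vanishes on $I$. Let $x\in I$ lie in no negligible class, and assume $\varphi(x)\ne0$. By~\eqref{eq:avoid}, $x$ lies in no relevant class, so $F_1(x)=0$. Again by~\eqref{eq:avoid}, $F_*(x)=F_0(x)=F(x)=0$. Hence $\varphi F_*$ is nonzero on at most a fraction $2\eps$ of $I$. Since $|\varphi F_*|\le A$, the integral in~\eqref{eq:local} has absolute value at most $2A\eps=2/(16R)$. This is a contradiction.
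\end{proof}

\begin{lem}\label{lem:fool}
In the notation above, let $Y\subseteq\Omega$ be a union of at most $3R$ subcubes, each fixing at most $2w$ digits. If $|I|\ge\exp(C\log^6B)$, then $|\mu(Y)-\mu_I(Y)|\le\eps/2$.
\end{lem}

\begin{proof}
We use two results on distributions on $\{0,1\}^r$.
\begin{itemize}
\item (Bazzi~\cite{Baz}, see also~\cite{Raz}.) Let $k\ge C_0\log^2(s/\eta)$, where $C_0$ is an absolute constant. For every DNF formula with $s$ terms, its probabilities under a $k$-wise independent distribution and under the uniform distribution differ by at most $\eta$.
\item (Alon, Goldreich and Mansour~\cite{AGM}.) If every nonempty parity of at most $k$ bits has bias at most $\beta$, then the distribution is within total variation distance $r^k\beta$ of a $k$-wise independent one.
\end{itemize}

Every prime power dividing $D$ is at most $B'$, and the number of digits is $\nu\le2M\log_2B'$. Choose an integer $\ell=O(\log^2B)$ with $\nu B'2^{-\ell}\le\eps/8$. Given $x\in\Omega$, pick independent reals $\xi_v$ uniformly in $[x_v/p_v,(x_v+1)/p_v)$, and keep the first $\ell$ binary digits of each. This produces a string of $r=\nu\ell$ bits.

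Let $\bar\xi_v$ be the truncated number, and put $\bar x_v=\lfloor p_v\bar\xi_v\rfloor$. For every $x$, we have $\bar x_v\ne x_v$ with probability at most $p_v2^{-\ell}$. So $\bar x\ne x$ with probability at most $\eps/8$.

The condition $\bar x_v=\al$ says that an $\ell$-bit integer lies in an interval. This is a disjunction of at most $2\ell$ conjunctions of literals. Hence the event $\bar x\in Y$ is given by a DNF formula with at most $3R(2\ell)^{2w}=\exp O(\log^2B)$ terms. Bazzi's theorem applies to it with $\eta=\eps/8$ and some $k=O(\log^4B)$.

If $x$ has law $\mu$, the bit string is uniform. Now let $x$ have law $\mu_I$. Any $k$ digits of $x$ are determined by $x$ modulo a divisor of $D$ of size at most $(B')^k$. So any $k$ bits are within distance $(B')^k/|I|$ of uniform. The bit string is therefore within distance $2(rB')^k/|I|$ of a $k$-wise independent one. As $(rB')^k=\exp O(\log^6B)$, this is at most $\eps/8$ when $C$ is large.

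The total error is $\eps/8$ for each of the two truncations, and $\eps/8$ for each of the two cited results.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:density}}
Suppose the support has density above $\delta$, and put $G=18M^4/\delta$. Let $P\ge G$ be a period of the sum, and let $X$ be the part of the support in $[1,P]$. Then $|X|>\delta P$. A class of modulus at least $G$ has at most $2P/G$ points in $[1,P]$, so~\eqref{eq:spread} holds. Apply Theorem~\ref{th:LG} with $h=1$.\hfill$\square$

\subsection*{Proof of Theorem~\ref{th:squares}}
We begin with an observation valid in any dimension. Given a simplicial GF~\eqref{eq:GF}, choose a linear form that is nonzero on every $b_{ij}$. Using $(1-\t^b)^{-1}=-\t^{-b}(1-\t^{-b})^{-1}$, we may assume it is positive on every $b_{ij}$. The geometric series then converge on a common open set. Comparing coefficients, and using linear independence, we get
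\begin{equation}\label{eq:cones}
\one_S=\sum_{i=1}^Mc_i\,\one_{C_i},\qquad C_i=a_i+\nn b_{i1}+\dots+\nn b_{ik_i}.
\end{equation}
For $n=1$, each $C_i$ is a point or a one-sided progression starting at $a_i$. So on any interval that contains no $a_i$, the function $\one_S$ agrees with a signed sum $F$ of $M$ residue classes.

Assume that $M\le\exp\big(c(\log N)^{1/6}\big)$. Below, $G$ is always bounded by a fixed power of $M\log N$. For small $c$, the number $W$ in Theorem~\ref{th:LG} then satisfies $W\le N^{1/4}$.

\smallskip\noindent\emph{Squares.}
There is an interval $I\subseteq[N/4,N]$ that contains no $a_i$, and contains $\Omega(\sqrt N/M)$ consecutive squares. Let $X$ consist of these squares except the last. By Lemma~\ref{lem:quad} below, condition~\eqref{eq:spread} holds with some $G=O(M^8)$. For every $x_0\in X$, the integers $x_0+1,\dots,x_0+W$ lie in $I$ and are not squares. So $F$ vanishes on them, contradicting Theorem~\ref{th:LG} with $h=1$.

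\smallskip\noindent\emph{Primes.}
By Chebyshev's estimates, there is an interval $I\subseteq[N/2,N]$ that contains no $a_i$, and contains $\Omega\big(N/(M\log N)\big)$ primes. Let $X$ be the set of these primes. A class of modulus at least $G$ has at most $N/G+1$ points in $I$. So~\eqref{eq:spread} holds with some $G=O(M^5\log N)$.

A class of $F$ with modulus above $N$ meets $I$ in at most one point. We drop it if it misses $I$, and otherwise replace it by the class of that point modulo a prime above $N$. This does not change $F$ on $I$. Now at most $M\log_2N$ primes up to $N$ divide a modulus. So $F$ has a period $P$ coprime to some prime $q\le(M\log N)^2$.

Take $x_0$ from Theorem~\ref{th:LG}, and let $h=q$. Since $|I|\ge q(W+1)$, there is $v$ with $q(v+1),\dots,q(v+W)\in I$. These numbers are composite. Choose $u$ with $x_0+uq\equiv qv\pmod P$. Then
$$F\big(x_0+(u+j)q\big)=F\big(q(v+j)\big)=0\qquad\text{for }1\le j\le W,$$
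a contradiction.\hfill$\square$

\begin{lem}\label{lem:quad}
Let $g\ge H\ge2$ and $\gcd(\al,\beta,g)=1$. Let $J$ be a set of at least $H^2$ consecutive integers. Then the congruence $\al y+\beta y^2\equiv\gamma\pmod g$ has $O(|J|/\sqrt H)$ solutions $y\in J$.
\end{lem}

\begin{proof}
Replacing $g$ by a divisor, we may assume that $g\ge H$ is prime or that $H\le g\le H^2$. In the first case there are at most $2(|J|/H+1)$ solutions. In the second we use Konyagin's theorem~\cite{Kon}: a polynomial of degree at most two, whose coefficients have no common factor with $g$, has $O(\sqrt g)$ roots modulo $g$. Each root occurs at most $2|J|/g$ times in $J$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:parabola}}
Assume again that $M\le\exp\big(c(\log N)^{1/6}\big)$. Take $H=O(M^8)$ large enough and $G=H^2$, so that $W\le N^{1/4}$ for small $c$.

Each $C_i$ in~\eqref{eq:cones} either lies on a line, or is the intersection of a lattice coset with a wedge bounded by two lines. This gives an arrangement of at most $2M$ lines. On each open cell, $\one_S$ agrees with a signed sum of $M$ cosets.

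For real $y$, consider the vertical segment from $(y,y^2)$ to $(y,y^2+W)$. The values of $y$ for which it meets a given line form at most two intervals, of total length at most $2\sqrt W$. Hence there is a real interval in $[0,N]$, of length $\Omega(N/M)$, over which these segments meet no line. Their union is connected, so it lies in one cell. Let $F$ be the signed sum on this cell, and $X$ the set of points of $S$ over this interval.

An abelian group with two generators and order at least $H^2$ has a cyclic quotient of order $g\ge H$. So a coset of finite index at least $G$ is contained in a set
$$\{(x_1,x_2) \,:\, \al x_1+\beta x_2\equiv\gamma \pmod g\},\qquad\gcd(\al,\beta,g)=1.$$
By Lemma~\ref{lem:quad}, condition~\eqref{eq:spread} holds. But $F$ vanishes at the $W$ lattice points directly above each $x_0\in X$. This contradicts Theorem~\ref{th:LG} with $h=(0,1)$.\hfill$\square$

\subsection*{Proof of Theorem~\ref{th:sep}}
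(a) Put $z=(\log N)/3$. Let $S$ be the set of integers in $[0,N]$ that are quadratic nonresidues modulo some odd prime $p\le z$. This is a union of at most $z^2$ progressions. Its complement $S'$ in $[0,N]$ satisfies $\sigma(S')\le\sigma(S)+2$.

Suppose that $M=\sigma(S')\le\exp\big((\log N)^{1/7}\big)+2$. Since $S'$ contains all squares in $[0,N]$, we may choose $I$, $X$ and $G$ exactly as for the squares above. Then $W=\exp O\big((\log N)^{6/7}\big)$, and $|I|=\Omega(N/M)$.

The set $S'$ is the restriction to $[0,N]$ of a periodic set, with period at most $\sqrt N$ and density
$$\prod_{2<p\le z}\frac{p+1}{2p}\;\le\;\exp\big(-\Omega(\log N/\log\log N)\big).$$
So $I$ contains $W$ consecutive integers outside $S'$. This contradicts Theorem~\ref{th:LG}.

\smallskip
(b) Expanding the numerators below gives a GF of index two with $4d$ terms:
$$\sum_{x\in T_d}t^x\;=\;\sum_{i=1}^d\,t^i\,\frac{\big(1-t^{d2^{i-1}}\big)\big(1-t^{d2^d}\big)}{\big(1-t^d\big)\big(1-t^{d2^i}\big)}\,.$$

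Now suppose $M=\sigma(T_d)\le\exp(c\,d^{1/6})$. Take $i=\lceil d/2\rceil$ and restrict~\eqref{eq:cones} to the class $i+d\zz$. This writes $\one_{J_i}$ as a combination of at most $M$ points and one-sided progressions. The set $J_i$ consists of $2^{d-i}>M$ blocks of length $2^{i-1}$, each followed by a gap of the same length. Some block, together with its gap, contains no starting point. Let $X$ be this block and $G=18M^4$. Then~\eqref{eq:spread} holds, and $W\le2^{i-1}$ for small $c$. The gap contradicts Theorem~\ref{th:LG}.\hfill$\square$

\bigskip

\section{Final remarks and open problems}

\subsection{}\label{rem:index}
In every index $s$, the difficulty of the squares conjecture comes from large coefficients. Let $p$ be an odd prime dividing no $b_{ij}$, and evaluate~\eqref{eq:GF} at a primitive $p$-th root of unity. The right side is at most $p^s\sum|c_i|$ in absolute value. By the formula for Gauss sums, the left side has absolute value $\sqrt{N/p}+O(p)$. For a short GF we can take $p$ polynomial in $\log N$, which forces $\sum|c_i|\ge N^{1/2-o(1)}$. A GF of polynomial length may have much larger coefficients than this, so the argument stops there. Lemma~\ref{lem:main} removes the dependence on the coefficients in index one.

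\subsection{}
The conjecture remains open in index two. There the coefficient functions involve fractional parts $\{\theta x+\theta'\}$. These have dense support even when their period is large, so they cannot be treated as wide terms. The set $T_d$ shows that a dense block can then be followed by a long gap. An analogue of Theorem~\ref{th:LG} would have to replace lines by Bohr sets. Note that the GFs of~\cite{BW} are not simplicial in general, so our bounds do not apply to them.

\subsection{}
One cannot take $\delta=0$ in Corollary~\ref{cor:density}. The classes $2^{j-1}+2^j\zz$, for $1\le j\le M$, partition the integers not divisible by $2^M$. Subtracting them from $\zz$ gives a nonzero signed sum of $M+1$ classes that vanishes on $2^M-1$ consecutive integers.

We have not tried to optimize the exponent $6$. Does the corollary hold with an interval of length polynomial in $M/\delta$? We conjecture that $\sigma(S)=N^{1/2-o(1)}$ for the squares up to $N$, so that cancellation gives almost no saving over listing them.

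\end{document}
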